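# On the Subgroups $\mathrm{PSL}_2(r)$ of $E_7(q)$ and a Missing Family of Maximal Subgroups

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Among the finite exceptional groups of Lie type, only $E_7(q)$ and $E_8(q)$ still lack a complete list of maximal subgroups (see [C4]). For $E_7(q)$, Craven [C, Theorem 1.1] states that every maximal subgroup arises from a positive-dimensional or subfield subgroup, or appears in an explicit table of almost simple groups, or normalizes one of $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$ and $\mathrm{PSL}_2(9)$. Much of the proof is machine calculation.

Our aim was a simpler proof of that theorem. We do not give one, because **the theorem is false as stated**: it omits a family of maximal subgroups. Recall that a finite subgroup of an algebraic group is *Lie primitive* if it lies in no proper closed subgroup of positive dimension.

**Theorem 1.1.** *Let $p$ be $0$ or a prime other than $2,5,11$. The adjoint group of type $E_7$ in characteristic $p$ has a subgroup $\mathrm{PGL}_2(11)$ whose socle is Lie primitive. If $p>0$ then, for some power $q$ of $p$, the simple group $E_7(q)$ has a maximal subgroup with socle $\mathrm{PSL}_2(11)$. This subgroup falls under none of the cases of* [C, Theorem 1.1].

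Taking $p=3$ also disproves [C, Corollary 1.2]. The same method gives a proof by hand, in all characteristics at once, of the part of Craven's theorem concerning $\mathrm{PSL}_2(19)$, $\mathrm{PSL}_2(29)$ and $\mathrm{PSL}_2(37)$.

| $H$ | Excluded $p$ | $K$ | $N$ | $n$ |
|---|---|---|---|---|
| $\mathrm{PSL}_2(37)$ | $37$ | $\mathbb Q(\sqrt{37})$ | $H$ | $1$ |
| $\mathrm{PSL}_2(29)$ | $5,29$ | $\mathbb Q(\sqrt5,\sqrt{29})$ | $H$ | $2$ |
| $\mathrm{PSL}_2(19)$, type I | $2,19$ | $\mathbb Q(\sqrt5)$ | $\mathrm{PGL}_2(19)$ | $2$ ($1$ if $p=5$) |
| $\mathrm{PSL}_2(19)$, type II | $3,19$ | $\mathbb Q(\sqrt5,\sqrt{57})$ | $H$ | $2$ ($1$ if $p=5$) |

*Table 1.1. Here $N$ is the normalizer and $n$ the number of classes in the adjoint algebraic group.*

**Theorem 1.2.** *Let $r\in\{19,29,37\}$, let $q$ be a power of a prime $p\ne r$, and let $\bar G$ be almost simple with socle $G=E_7(q)$.*

1. *The maximal subgroups of $\bar G$ with socle $\mathrm{PSL}_2(r)$ are the groups $N_{\bar G}(H)$, where $H$ belongs to a row of Table 1.1, $\mathbb F_q$ is the residue field of $K$ at $p$, and $\bar G$ stabilizes the $G$-class of $H$.*
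2. *For this $q$, the row gives $n$ classes under the inner-diagonal group. In type I with $q\equiv\pm3 \bmod 8$, each is a single $G$-class and $N_G(H)=H$. Otherwise each splits into $\gcd(2,q-1)$ classes of $G$, and $N_G(H)=N$.*
3. *If $q=p^2$, the stabilizer of a $G$-class in $\mathrm{Out}(G)$ is trivial when $r\neq37$ and $p\equiv\pm2\bmod5$. Otherwise it is generated by the field automorphism.*

This covers thirteen of the twenty-nine rows of [C, Table 1.1]. It confirms eleven and corrects the two with $r=19$, $p=5$. In characteristic $5$, type I gives one class of $\mathrm{PSL}_2(19)$ in $E_7(5)$, as in the text of [C] but not its table. Type II first occurs in $E_7(25)$. **The other rows are not reproved here**; Section 5 says what is left.

We now describe the earlier work on which we build. The subgroup $\mathrm{PSL}_2(37)$ was constructed by Kleidman and Ryba [KR]. Serre [Ser] constructed it and $\mathrm{PGL}_2(19)$ by lifting subgroups of a principal $A_1$ from characteristic $r$, and this is our starting point. The subgroup $\mathrm{PSL}_2(29)$ is also due to Serre (see [C, §5.4.2]), and type II is due to Craven. Uniqueness was obtained by computer in [Pa] and [C].

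Producing lifts from a dimension bound together with a finiteness theorem is familiar from Galois deformation theory, as in [KW]. Recovering an $A_1$ from a three-dimensional submodule is an idea used in [C2]; see [BT] for related results. The use of the subgroup $19\rtimes9$ to study type II comes from [C].

Section 2 collects the results we quote, and Section 3 develops two methods. Section 4 applies them, and Section 6 proves maximality. The counterexample needs only Sections 2, 3.1 and 4.1.

## 2 Preliminary results

### 2.1 Notation

Let $\mathbf G$ be the adjoint Chevalley group of type $E_7$, with Lie algebra $\mathfrak g$, Weyl group $W$ and simply connected cover $\tilde{\mathbf G}$. Let $V$ be the $56$-dimensional module. Write $\sigma_q$ for the standard Frobenius map and $G_{\rm ad}=\mathbf G(\mathbb F_q)$. We abbreviate $\dim H^i$ to $h^i$.

Put $\Gamma=\mathrm{SL}_2(r)$ and $H=\mathrm{PSL}_2(r)$, where $r\geq 11$ is prime unless stated otherwise. Let $u$ be the standard unipotent element and $U=\langle u\rangle$. The Borel subgroup of $H$ is $B=U\rtimes\langle t\rangle$, where $tut^{-1}=u^a$ and $a$ has order $d=(r-1)/2$ modulo $r$.

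An *embedding* is an injective homomorphism $H\to\mathbf G$. It lifts uniquely to $\Gamma\to\tilde{\mathbf G}$, so $V$ becomes a $\Gamma$-module. A homomorphism is *irreducible* if its image lies in no proper parabolic subgroup. This holds whenever $\mathfrak g$ has no trivial composition factor.

Every non-identity element of $\mathbf G$ and every non-zero element of $\mathfrak g$ has a proper centralizer of positive dimension. Hence a Lie primitive subgroup has trivial centralizer and no non-zero fixed vector on $\mathfrak g$.

### 2.2 Results about algebraic groups

Let $F$ be a finite group. We quote four results.

**(A)** For a semisimple group $\mathbf X$ over an algebraically closed field, $\mathrm{Hom}(F,\mathbf X)$ has finitely many closed $\mathbf X$-orbits [Ma]. An irreducible homomorphism has a closed orbit of dimension $\dim\mathbf X$ [Ri].

**(B)** Every homomorphism $F\to\mathbf G(\bar{\mathbb Q}_p)$ is conjugate into $\mathbf G(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\mathbb Q_p$. It can therefore be reduced modulo $p$. If one reduction is irreducible then all reductions are conjugate [BHKT, Theorem 4.8].

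Classes of homomorphisms are the same over all algebraically closed fields of characteristic $0$, so we work with $\bar{\mathbb Q}$ and fix a place above each prime.

**(C)** Let the characteristic be $r$. A homomorphism $\psi:\mathrm{SL}_2\to\mathbf G$ is *good* if its weights on $\mathfrak g$ are at most $2r-2$. Let $x(s)$ be the upper root subgroup of $\mathrm{SL}_2$, let $e$ be the image under $d\psi$ of its standard generator, and let $\mathfrak g=\bigoplus\mathfrak g_i$ be the weight grading. By [Sei, Theorems 1.1 and 1.2] and [Mc]:

- Every element of order $r$ is $\psi(x(1))$ for a good $\psi$, unique up to conjugacy, and has the same centralizer as $e$.
- The module $\mathfrak g$ is tilting, with the same character as for the corresponding $A_1$ in characteristic $0$.
- The centralizer $\mathfrak g^e$ lies in $\mathfrak g_{\ge0}$. Its degrees are the highest weights of the Weyl factors of $\mathfrak g$.

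There are six distinguished classes, with $\dim\mathfrak g_0=7,9,11,13,17,21$. The first four have the following Weyl factors.

| Class | On $\mathfrak g$ | On $V$ |
|---|---|---|
| $E_7$ | $2,10,14,18,22,26,34$ | $9,17,27$ |
| $E_7(a_1)$ | $2,6,10,10,14,16,18,22,26$ | $5,11,15,21$ |
| $E_7(a_2)$ | $2,2,6,8,10,10,14,14,16,18,22$ | $3,7,9,15,17$ |
| $E_7(a_3)$ | $2,2,4,6,6,8,10,10,10,14,14,16,18$ | $1,5,9,9,11,15$ |

*Table 2.1.*

**(D)** A maximal positive-dimensional subgroup of $\mathbf G$ is parabolic, or has identity component
$$A_1D_6,\ A_7,\ A_2A_5,\ A_1^3D_4,\ A_1^7,\ E_6T_1,\ T_7,\ A_1,\ A_2,\ A_1A_1,\ A_1G_2,\ G_2C_3,\ A_1F_4,\ \text{or } D_4<A_7.$$
The order of its component group involves only primes up to $7$ [LS04].

**Lemma 2.1.** *Let $r\in\{11,19,29,37\}$ and work in characteristic different from $r$. An irreducible embedding of $H$ is Lie primitive. For $r=29,37$ every embedding is Lie primitive. For $r=19$ an embedding is Lie primitive if and only if $V^\Gamma=0$.*

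*Proof.* A non-trivial simple $\Gamma$-module has dimension at least $d$, and never dimension $8$. A self-dual module with a non-trivial composition factor has dimension at least $10$, and at least $14$ if $r\geq19$. In particular $\Gamma$ maps trivially to groups of type $A_1$, $A_2$ and $G_2$.

If $H$ lies in a reductive group from (D), then it lies in the identity component. So it either centralizes a non-trivial torus or lies in $A_7$, where it is reducible on the natural module. In both cases $H$ lies in a proper parabolic subgroup of $\mathbf G$.

Let $r\ge19$. By the dimension bounds, a proper parabolic subgroup containing $H$ has Levi factor $E_6T_1$. It stabilizes a line in $V$, so $V^\Gamma\ne0$. Conversely, vector stabilizers in $V$ have positive dimension. Finally, $u$ is conjugate to $u^a$ in $E_6$, so $W(E_6)$ has an element of order divisible by $d$. This excludes $d=14$ and $d=18$. ∎

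### 2.3 Modules in characteristic $r$

We use the standard representation theory of $\Gamma$ (see [Bon]). The simple modules in characteristic $r$ are $L(0),\dots,L(r-1)$, and the last is projective. Set $L(-1)=0$. The non-trivial ordinary characters reduce modulo $r$ as follows.

- A principal series character, of degree $r+1$, has two-dimensional $U$-fixed space with weights $\pm m$. It reduces to $L(m)+L(r-1-m)$.
- A cuspidal character of degree $r-1$ has no $U$-fixed vectors. It is attached to a character $\theta$ of the non-split torus, the $j$th power of a faithful one, and reduces to $L(j-2)+L(r-1-j)$.
- The characters of degrees $r$ and $(r\pm1)/2$ remain irreducible.

For $0<m<r-1$, the tilting module $T(2r-2-m)$ has Weyl factors of highest weights $2r-2-m$ and $m$. Its restriction to $\Gamma$ is projective, with composition factors $L(m)$, $L(m)$, $L(r-1-m)$, $L(r-3-m)$.

**Lemma 2.2.** *Let $0\le m<d$. Then $h^1(H,L(2m))$ is $1$ if $2m=r-3$ and $0$ otherwise, while $h^2(H,L(2m))$ is $1$ if $m=1$ and $0$ otherwise. The quotient $\mathrm{PGL}_2(r)/H$ acts by the sign character on the non-zero $H^1$ and trivially on the non-zero $H^2$.*

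*Proof.* The Sylow subgroup $U$ is a trivial-intersection subgroup, so we may compute cohomology on its normalizer. The module $L(2m)$ is a single Jordan block for $u$, of size less than $r$. Thus $H^1(U,L(2m))$ and $H^2(U,L(2m))$ are lines, coming from the lowest and highest weight respectively. The element $\mathrm{diag}(b,1)$ acts on them by $b^{-m-1}$ and $b^{m-1}$. Now take invariants under the squares $b$. ∎

## 3 Two methods for determining conjugacy classes

### 3.1 Lifting method

**Proposition 3.1.** *Let $\mathbf X$ be a semisimple Chevalley group with Lie algebra $\mathfrak x$, and let $\bar\rho:F\to\mathbf X(\bar{\mathbb F}_p)$ be irreducible. If*
$$h^0(F,\mathfrak x)+h^2(F,\mathfrak x)\le h^1(F,\mathfrak x),$$
*then $\bar\rho$ lifts to characteristic $0$.*

*Proof.* Let $\Lambda$ be the Witt ring of a finite field over which $\bar\rho$ is defined. Let $R$ be the completed local ring at $\bar\rho$ of the $\Lambda$-scheme $\mathrm{Hom}(F,\mathbf X)$. By obstruction theory ([Maz, §1.6], [Ti]), $R$ is the quotient of a power series ring over $\Lambda$ in
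$$\dim Z^1(F,\mathfrak x)=\dim\mathbf X-h^0+h^1$$
variables by at most $h^2$ relations. Hence $\dim R\ge\dim\mathbf X+1$.

By (A), the invariant-theoretic quotient of $\mathrm{Hom}(F,\mathbf X)$ in characteristic $p$ is finite, so its fibres are open. The fibre through $\bar\rho$ is a single orbit, because its closed orbit has the largest possible dimension. Thus $\dim R/pR=\dim\mathbf X$.

It follows that $p$ is not nilpotent in $R$. Choose a prime ideal $\mathfrak p$ not containing $p$, with $\dim R/\mathfrak p=1$. Then $R/\mathfrak p$ is finite over $\Lambda$, and its normalization carries the required lift. ∎

The next result removes the need to treat separately each prime dividing $|H|$.

**Corollary 3.2.** *Let $r\ge11$ be an odd prime power and let $p\nmid r$. Every Lie primitive embedding of $\mathrm{PSL}_2(r)$ in characteristic $p$ lifts to an embedding in characteristic $0$ with no non-zero fixed vector on $\mathfrak g$. For odd $p$ the same holds for $\mathrm{PGL}_2(r)$.*

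*Proof.* Let $F$ be the given group if $p$ is odd, and let $F=\Gamma$ if $p=2$. A Sylow $p$-subgroup of $F$ is cyclic with automizer of order at most $2$, or is generalized quaternion. So the Tate cohomology of $F$ at $p$ has period dividing $4$ [Br, Chapter VI]. Tate duality gives, for every module $M$,
$$H^2(F,M)^*\cong\hat H^{-3}(F,M^*)\cong H^1(F,M^*).$$
For odd $p$, the module $\mathfrak g$ is self-dual and has no fixed vector, so Proposition 3.1 applies.

For $p=2$ we use $\tilde{\mathbf G}$, whose Lie algebra is $\tilde{\mathfrak g}\cong\mathfrak g^*$. There are exact sequences
$$0\to k\to\tilde{\mathfrak g}\to\mathfrak g^\circ\to0,\qquad 0\to\mathfrak g^\circ\to\mathfrak g\to k\to0,$$
where $k$ is the trivial module. We have $\mathfrak g^\Gamma=0$ and $H^1(\Gamma,k)=H^2(\Gamma,k)=0$. Hence
$$h^0(\tilde{\mathfrak g})=1,\qquad h^1(\tilde{\mathfrak g})=h^1(\mathfrak g^\circ)=h^1(\mathfrak g)+1,\qquad h^2(\tilde{\mathfrak g})=h^1(\mathfrak g),$$
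and Proposition 3.1 applies again.

In both cases a fixed vector of the lift would reduce to a fixed vector on $\mathfrak g$, so there is none. For $p=2$ we must also check that $Z(\Gamma)$ maps into $Z(\tilde{\mathbf G})$. Otherwise $\Gamma$ maps into the involution centralizer $A_1D_6$, and then fixes the Lie algebra of the $A_1$ factor. ∎

### 3.2 Reduction method

Throughout this subsection $r\in\{19,29,37\}$, and $\rho$ is an embedding in characteristic $0$ with $\mathfrak g^H=0$. We determine $\rho$ from its reduction modulo $r$.

**The Borel subgroup.** By [BS], the supersoluble group $B$ normalizes a maximal torus $\mathbf T$. As $r\nmid|W|$, we have $u\in\mathbf T$. Let $w\in W$ be the image of $t$, and let $Y$ be the cocharacter lattice. Then $u$ is an eigenvector of $w$ on $Y/rY$, with eigenvalue $a$. Since $r\nmid |W|$, common eigenvectors of any subgroup of $W$ lift to $Y\otimes\mathbb Z_r$.

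The number $d=9,14,18$ is regular for $W$ and divides exactly one degree, namely $D=18,14,18$ respectively. Fix a primitive $d$th root of unity $\zeta$. By Springer's theory [Sp], the non-zero $\zeta$-eigenspaces of elements of $W$ are lines forming one $W$-orbit. They consist of regular vectors, and the stabilizer of each acts faithfully on it as a cyclic group of order $D$. Moreover $\langle w\rangle$ acts freely on the roots, and the eigenvalues of $w$ are $\zeta^m$ for $m=1,5,7,9,11,13,17$. Consequently
$$C_{\mathbf G}(u)=\mathbf T,\qquad \dim\mathfrak g^t=15,\ 9,\ 7\quad\text{for } r=19,\ 29,\ 37,\tag{3.1}$$
and the subgroup $\rho(U)$ is unique up to conjugacy.

For $r=19$ we also need $V^U$. As $w$ has order $9$, it fixes one of the $56$ weights, say $\mu$. Then $\mu(u)=\mu(u)^a$, so $\mu(u)=1$. Every weight other than $\pm\mu$ differs from $\mu$ or $-\mu$ by a root, and $u$ is regular. Therefore
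$$V^U=V_\mu\oplus V_{-\mu}.\tag{3.2}$$

**Lemma 3.3.** *The reduction of $\mathfrak g$ modulo $r$ has no trivial composition factor and exactly one factor $L(r-3)$. For $r=19,29$, an element of order $5$ has trace in $\mathbb Q(\sqrt5)\setminus\mathbb Q$ on $\mathfrak g$.*

*Proof.* We know the eigenvalues of $t$ on $\mathfrak g^U=\mathrm{Lie}(\mathbf T)$. They show that $\mathfrak g$ contains three distinct principal series characters, exactly one of which reduces to $L(2)+L(r-3)$. They also give one constituent of degree $19$, $15$, $19$ for $r=19,29,37$. What remains is cuspidal, of dimension $54$, $28$, $0$. It suffices to show that all characters $\theta$ occurring there have order $5$.

Let $r=29$. If $\theta$ has order $3$ or $15$, then an element of order $3$ has trace $1$ on $\mathfrak g$. Its centralizer then has dimension $45$, whereas the possible dimensions are $43,49,67,79$.

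Let $r=19$. Count the two dual characters of degree $9$ together as one character of degree $18$. If $c$ of the three characters $\theta$ have order $5$, then an involution has trace $5-4c$. The possible traces are $-7,5,25$, so $c=3$ or $c=0$.

Suppose that $c=0$. Involutions of trace $5$ lift to involutions of $\tilde{\mathbf G}$, which have trace $\pm8$ on $V$. So $V$ is a symplectic $H$-module. The irreducible $H$-modules with $U$-fixed vectors are orthogonal, and so occur with even multiplicity. By (3.2), $V$ contains either two trivial modules or two Steinberg modules. In the first case $H$ fixes $V_\mu$, so lies in a proper parabolic subgroup and hence in a proper Levi subgroup, contradicting $\mathfrak g^H=0$. In the second case an involution has trace $-2\pm2$ on $V$, which is not $\pm8$. ∎

**Lemma 3.4.** *The reduction $\bar\rho$ modulo $r$ is the restriction of a good homomorphism $\psi$. Its class is among the first four, first two or first one of Table 2.1, for $r=19,29,37$ respectively.*

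*Proof.* Choose a good $\psi$ with $\psi(x(1))=\bar\rho(u)$. Then $\psi(t)^{-1}\bar\rho(t)$ centralizes $\bar\rho(u)$, and hence centralizes $e$. So $e$ is a $B$-eigenvector of weight $2$.

The $H$-submodule $\mathfrak s$ generated by $e$ is thus a quotient of the corresponding induced module, which is uniserial with head $L(2)$ and socle $L(r-3)$. A simple self-dual submodule occurring just once as a composition factor of $\mathfrak g$ is non-degenerate, and so is a direct summand. By Lemma 3.3, it follows that $\mathfrak s\cong L(2)$. Identify $\mathfrak s$ with $\mathfrak{sl}_2$ as a module, with standard basis $e,h,f$, so that $(u-1)h=-2e$.

Suppose that the lowest component $h_i$ of $h$ has degree $i<0$. Then $(u-1)h$ has the non-zero component $[e,h_i]$ in degree $i+2<2$, which is false. So $h\in\mathfrak g_{\ge0}$. All degrees are at most $34$ and $r\ge19$, so $u$ acts on $\mathfrak g_{\ge0}$ as $\exp(\mathrm{ad}\,e)$. Hence $[h,e]=2e$. Since $\Lambda^2\mathfrak s$ is simple, the bracket agrees with the standard one on all of $\mathfrak s$, and $(e,h,f)$ is an $\mathfrak{sl}_2$-triple.

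In characteristic greater than the Coxeter number $18$, such a triple is determined up to conjugacy by $e$ [ST, Theorem 1.1]. After conjugating $\psi$ by an element centralizing $e$, we may assume that $d\psi$ gives this triple. Let $v$ be the standard Weyl element of $H$. Both $\bar\rho(v)$ and $\psi(v)$ send $e$ to $-f$, so they differ by an element centralizing $\bar\rho(u)$. Thus $\bar\rho$ and $\psi$ agree on $u$ and $vuv^{-1}$, which generate $H$.

Finally, $e$ is distinguished because $\mathfrak g$ has no trivial factor. The list of classes follows from $\dim\mathfrak g_0\le\dim\mathfrak g^t$ and (3.1). ∎

**Proposition 3.5.** *Two such embeddings with conjugate reductions modulo $r$ have conjugate images.*

*Proof.* We may assume that $\rho,\rho':H\to\mathbf G(\mathcal O)$ both reduce to $\psi|_H$. Let $\varpi$ be a uniformizer, and let $\mathcal K$ be the kernel of reduction, a pro-$r$ group. Write $[b]$ for the Teichmüller lift of $b\in\mathbb F_r^\times$. Let $\lambda$ be the cocharacter over $\mathcal O$ with $\lambda(s)$ acting on $\mathfrak g_{2i}$ as $s^i$.

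After conjugating by elements of $\mathcal K$, we have $\rho(t)=\rho'(t)=\lambda([a])$. Let $\alpha_b$ be the automorphism of $H$ fixing $t$ and sending $u$ to $u^b$. The *twist* $\lambda([b])^{-1}(\rho\circ\alpha_b)\lambda([b])$ has the same reduction as $\rho$ and the same value on $t$, and its image is conjugate to that of $\rho$. Replacing $\rho'$ by a twist, we may assume that $\rho(u)$ and $\rho'(u)$ are conjugate in characteristic $0$.

**A vector attached to $\rho$.** Let $\pi:\mathbf G\to\mathfrak g$ send $g$ to the orthogonal projection of $\mathrm{Ad}(g)$ onto $\mathrm{ad}\,\mathfrak g$ for the trace form. This map is equivariant and defined over $\mathbb Z_r$, and $\pi(g^{-1})=-\pi(g)$. Its differential at $1$ is the identity, so it gives a bijection $\mathcal K\to\varpi\mathfrak g(\mathcal O)$. Put
$$X=\frac1d\sum_{b\in\langle a\rangle}[b]^{-1}\pi(\rho(u^b)).$$
Then $X$ lies in $\mathfrak g(1)$, where $\mathfrak g(i)$ denotes the $[a]^i$-eigenspace of $\rho(t)$.

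In characteristic $r$ we have $\pi(\psi(x(s)))=\sum_j s^je_j$, with $e_j\in\mathfrak g^e\cap\mathfrak g_{2j}$ and $e_1=e$. So $X$ reduces to the sum of the $e_j$ with $j\equiv1\bmod d$. By Table 2.1 this sum is $e$. In particular $X\neq0$. As $X$ is an eigenvector of $w$ in $\mathfrak g^U=\mathrm{Lie}(\mathbf T)$ with eigenvalue of order $d$, its centralizer is $\mathbf T$.

**Agreement on $B$.** Modulo $\varpi$, the cokernel of $\mathrm{ad}\,e:\mathfrak g(0)\to\mathfrak g(1)$ is dual to $\mathfrak g^e\cap\mathfrak g(-1)$. By Table 2.1, the latter is a line, of degree $2m$ say. Here $m+1=D$, except that $m+1=9=D/2$ when $r=19$ and $e$ is not regular.

Lift $e$ to $\mathfrak g_2(\mathcal O)$, and choose $y\in\mathfrak g_{-2m}(\mathcal O)$ spanning the cokernel. The map
$$C_{\mathbf G}(\rho(t))\times\mathbb A^1\to\mathfrak g(1),\qquad (g,\xi)\mapsto g(e+\xi y)$$
is smooth at $(1,0)$. By Hensel's lemma we may conjugate by elements of $\mathcal K$ centralizing $\rho(t)$ to obtain $X=e+\xi y$, and likewise $X'=e+\xi'y$ for $\rho'$. Both $\xi$ and $\xi'$ are non-zero, as $X$ and $X'$ are semisimple.

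If $s^{m+1}=\xi'/\xi$ then $X'=s\,\lambda(s)^{-1}X$. But $X'$ is conjugate to $X$, so $sX$ is conjugate to $X$, and therefore $s^D=1$. Thus $\xi'=\xi$, or possibly $\xi'=-\xi$ in the exceptional case $m=8$. In that case we twist $\rho'$ by $b=-1$. This replaces $X'$ by $-\lambda(-1)X'=e-\xi'y$, and it preserves the class of $\rho'(u)$ because $-1\in W$.

We now have $X=X'$. An element conjugating $\rho(u)$ to $\rho'(u)$ fixes $X$, so lies in $\mathbf T$. Hence $\rho$ and $\rho'$ agree on $B$.

**Agreement on $H$.** Suppose that $\rho$ and $\rho'$ agree on $B$ and are congruent modulo $\varpi^i$. Their difference modulo $\varpi^{i+1}$ is a $1$-cocycle vanishing on $B$. As $B$ contains a Sylow $r$-subgroup, this cocycle is the coboundary of a $B$-fixed vector $Z$.

The permutation module on $H/B$ is the sum of the trivial and Steinberg modules, both in characteristic $0$ and in characteristic $r$. So in both, $\dim\mathfrak g^B$ is the multiplicity of the Steinberg module. Hence $Z$ lifts to some $\tilde Z\in\mathfrak g(\mathcal O)^B$. The element $\pi^{-1}(\varpi^i\tilde Z)$ of $\mathcal K$ centralizes $\rho(B)$. Conjugating by it or its inverse improves the congruence to $\varpi^{i+1}$. In the limit, $\rho$ and $\rho'$ are conjugate. ∎

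## 4 Determination of the subgroups

### 4.1 $\mathrm{PSL}_2(11)$

**Proposition 4.1.** *If $p$ is $0$ or a prime other than $2,5,11$, then $\mathbf G$ has a subgroup $\mathrm{PGL}_2(11)$ with Lie primitive socle in characteristic $p$.*

*Proof.* The proof has three stages.

**Characteristic $11$.** Map $\mathrm{SL}_2$ diagonally into $A_1D_6$, acting on the two natural modules as $L(1)$ and $L(10)\oplus L(0)$. Let $\iota$ be the central involution of $A_1D_6<\mathbf G$. Its eigenspaces are $\mathfrak g^+=\mathrm{Lie}(A_1D_6)$ and $\mathfrak g^-$, the tensor product of $L(1)$ with a half-spin module.

The half-spin module has Weyl factors of highest weights $5,9,15$. So the Weyl factors of $\mathfrak g^\pm$ have highest weights
$$\mathfrak g^+:\ 2,2,6,10,10,14,18;\qquad \mathfrak g^-:\ 4,6,8,10,14,16.$$
Thus we have a good homomorphism $\psi:\mathrm{PGL}_2\to\mathbf G$, of class $E_7(a_3)$. By (C) both eigenspaces are tilting, and their characters give
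$$\mathfrak g^+=T(18)\oplus T(14)\oplus L(10)^{\oplus2}\oplus L(2),\qquad \mathfrak g^-=T(16)\oplus T(14)\oplus L(10)\oplus L(8).$$

Define $\bar\rho$ on $\mathrm{PGL}_2(11)$ by $\bar\rho(g)=\psi(g)$ for $g\in H$ and $\bar\rho(g)=\iota\psi(g)$ otherwise. Under $\bar\rho$,
$$\mathfrak g\cong L(2)\oplus\bigl(L(8)\otimes\mathrm{sgn}\bigr)\oplus(\text{a projective module}).$$
By Section 2.3, $H$ has no trivial composition factor on $\mathfrak g$. So $\bar\rho$ is irreducible and $h^0=0$. Lemma 2.2 gives $h^1=h^2=1$.

**Characteristic $0$ and coprime characteristic.** By Proposition 3.1, $\bar\rho$ lifts to characteristic $0$. The character of $H$ on $\mathfrak g$ has no trivial constituent. The same then holds for the reduction modulo any prime $p\nmid|H|$. In all these cases $H$ is irreducible, and so Lie primitive by Lemma 2.1.

**Characteristic $3$.** By Table 2.1, the composition factors of $\Gamma$ on $V$ in characteristic $11$ are $L(1)^2,L(3),L(5)^3,L(9)^3$. As $L(7)$ is absent, Section 2.3 forces the ordinary character to be
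$$12+12+10+10'+6+6^*.$$
These constituents remain irreducible modulo $3$, and the one of degree $12$ is symplectic.

Suppose that the reduction modulo $3$ lies in a proper parabolic subgroup, and project it to a Levi subgroup. The projections to factors $A_1,A_2,A_3$ are trivial. So the image lies in a Levi subgroup of type $E_6$, $A_6$ or $D_6$. The first has trivial summands on $V$ and the second has a summand of dimension $7$, so neither is possible. For $D_6$, the natural orthogonal module occurs twice in $V$. It must then be the symplectic simple module of dimension $12$, a contradiction. So Lemma 2.1 applies again. ∎

**Corollary 4.2.** *For every prime $p\ne2,5,11$,* [C, Theorem 1.1] *fails for some simple group $E_7(p^b)$.*

*Proof.* Let $q$ be the least power of $p$ such that $E_7(q)$ contains a Lie primitive $H\cong\mathrm{PSL}_2(11)$. Let $M$ be a maximal subgroup containing $H$. By Lie primitivity, $M$ does not arise from a positive-dimensional subgroup. By minimality of $q$, it is not a subfield subgroup.

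For $p\neq5$, the socles in [C, Table 1.1] are $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_3(8)$ and $\mathrm{PSL}_2(r)$ for $r=13,19,27,29,37$. None has an automorphism of order $11$. Nor does $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$ or $\mathrm{PSL}_2(9)$. So if $M$ normalized any of these groups then $H$ would centralize it, whereas $C_{\mathbf G}(H)=1$. ∎

The faulty step in [C] is in §5.4.8. For $p=5$, it is inferred there that a module with composition factors $11^8,10^3,5,5^*,1^5$ has a trivial submodule, because the projective cover $P(11)$ is uniserial of shape $11/1/11/1/11$. However,
$$P(11)^{\oplus2}\oplus(11/1/11)\oplus10^{\oplus3}\oplus5\oplus5^*$$
has those factors and no trivial submodule. The characteristic $0$ case is deduced in [C] from this step. The case $p=3$ is excluded there by a separate machine calculation. We have not examined that calculation, but its conclusion contradicts Proposition 4.1.

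As a check on the method, the class $E_6(a_1)$ of $E_6$ in characteristic $11$ also gives $L(2)\oplus L(8)$ plus a projective module. Proposition 3.1 then produces a subgroup $\mathrm{PSL}_2(11)$ of $E_6(\mathbb C)$ with finite centralizer. Such a subgroup was found by computer in [C4], after being wrongly excluded in earlier work.

### 4.2 $\mathrm{PSL}_2(19)$, $\mathrm{PSL}_2(29)$ and $\mathrm{PSL}_2(37)$

**Proposition 4.3.** *Let $r\in\{19,29,37\}$ and let $p\ne r$ be prime. The Lie primitive subgroups $H$ of $\mathbf G(\bar{\mathbb F}_p)$ are those of Table 1.1, together with one self-normalizing class for $(r,p)=(29,5)$. A conjugate of $H$ lies in $E_7(q)$ if and only if $\mathbb F_q$ contains the residue field of $K$ at $p$. For the least such $q$, parts 2 and 3 of Theorem 1.2 hold.*

*Proof.* We begin in characteristic $0$ and then reduce.

**Subgroups in characteristic $0$.** By Lemma 3.4 and Proposition 3.5, there are at most four, two and one classes of subgroups with $\mathfrak g^H=0$, for $r=19,29,37$. To construct them, we read off from Table 2.1 the non-projective summands $L(m)$ of $\mathfrak g$ in characteristic $r$.

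| $r$ | Class | $m$ |
|---|---|---|
| $37$ | $E_7$ | $2,10,14,18,22,26,34$ |
| $29$ | $E_7$ | $2,10,14,18,26$ |
| $19$ | $E_7$ | none |
| $19$ | $E_7(a_1)$ | $2,6,10,16$ |

In each row $\mathfrak g$ has no trivial composition factor, and $h^1=h^2$ by Lemma 2.2. So all four lift, by Proposition 3.1. In the third row we may lift all of $\psi(\mathrm{PGL}_2(19))$. We say that the lifts of the last two rows, and their Galois conjugates, have *type I* and *type II* respectively.

For $r=19$, the composition factors on $V$ in characteristic $19$ are
$$L(7),L(9)^3,L(17)\qquad\text{and}\qquad L(1),L(3),L(5),L(11),L(15)^2.$$
By (3.2) and Section 2.3, the ordinary characters have degrees $10+10+18+18$ and $20+18+18$, where the character of degree $20$ has $U$-fixed weights $\pm3$. Lift $t$ to an element of order $9$ in $\Gamma$. It acts trivially on $V^U$ in type I, and by the two primitive cube roots of unity in type II. So the types are distinct.

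Automorphisms of $H$ preserve each class of elements of order $5$. By Lemma 3.3, Galois conjugation therefore doubles each family for $r=19,29$. The upper bounds are thus attained.

**Invariants of embeddings.** For $r=19,29$, let $s_5$ be the irrational part of the trace on $\mathfrak g$ of a fixed element of order $5$. For $r=29,37$, let $s_r$ be the irrational part of the trace of $u$. It comes from the single constituent of degree $(r+1)/2$.

In type II, let $\omega$ be the eigenvalue of $t$ on $V_\mu$. Let $\eta$ be the trace of $u$ on the $27$-dimensional space $\mathfrak gV_\mu/V_\mu$. By (3.2), $\eta$ is a sum of three of the periods $(-1\pm\sqrt{-19})/2$, so it is not real. Put
$$s_{57}=(\omega-\bar\omega)(\eta-\bar\eta).$$
This is unchanged if $\mu$ is replaced by $-\mu$.

Each $s_m$ is a non-zero rational multiple of $\sqrt m$, and is Galois-equivariant. The outer automorphism of $H$ fixes $s_5$ and negates the others; for $s_{57}$, use $\alpha_{-1}$. Comparing with the count above, we see that $\mathrm{Gal}(K/\mathbb Q)$ acts simply transitively on the classes of embeddings in each family. These classes are distinguished by their invariants.

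**Subgroups in characteristic $p$.** By Corollary 3.2, every Lie primitive embedding is a reduction of one of those just found. Conversely, Lemma 2.1 shows that every reduction is Lie primitive, except possibly for $r=19$, $p=2$. Indeed, for $r=19$ and odd $p$, the centre of $\Gamma$ acts on $V$ as $-1$.

Let $r=19$ and $p=2$. In type II we have $V^B=0$, since $|B|$ is odd, and so the reduction is Lie primitive. In type I we show that $V^H\ne0$, so that it is not. The principal block component $M$ of $V$ is self-dual, with composition factors $1,1,9,9^*$. Suppose that $M^H=0$. If both $9$ and $9^*$ were submodules they would split off, leaving a fixed vector. So $M$ has socle $9$, say, and head $9^*$, which forces $h^1(H,9)\ge2$. But $9$ occurs only once in the permutation module on $H/B$, which is the projective cover of the trivial module. This is a contradiction.

By (B), each Lie primitive reduction is well defined up to conjugacy. The inertia group at $p$ acts trivially on reductions, and a Frobenius element acts as $\sigma_p$. The invariants are sums and products of eigenvalues, so can be recovered from the reduction when the elements concerned have order prime to $p$. This always recovers $s_r$. It recovers $s_5$ if $p\ne5$, and it recovers $s_{57}$ and the type if $p\neq3$.

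So reduction is injective for $p\ne3,5$. For $p=5$, inertia changes $s_5$ and nothing else, so reduction identifies exactly the classes that differ in $s_5$.

For $p=3$, only type II needs attention. Inertia changes $s_{57}$ alone, so the class of the reduced embedding is stable under the outer automorphism of $H$. The reduction therefore extends to $\mathrm{PGL}_2(19)$. This group lifts by Corollary 3.2, and the lift has type I. So type II gives nothing new for $p=3$.

The values of $n$ and $N$ follow. We also see that $\sigma_q$ fixes a class of embeddings exactly when $\mathbb F_q$ contains the residue field of $K$.

**Action of outer automorphisms.** As $C_{\mathbf G}(H)=1$, the Lang–Steinberg theorem shows that a $\sigma_q$-stable class contains exactly one $G_{\rm ad}$-class of embeddings into $G_{\rm ad}$. Their images lie in $G$ because $H$ is perfect. Also $N\le G_{\rm ad}$, because $N$ acts faithfully on $H$. The $G_{\rm ad}$-class of $H$ splits into $|G_{\rm ad}:G|/|N:N\cap G|$ classes of $G$.

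It remains to find $N\cap G$ in type I. Take $g\in N\setminus H$ of order $4$, with a preimage $\tilde g\in\tilde{\mathbf G}$. We may compute the trace of $\tilde g$ on $V$ in the principal $A_1$. The highest weights $27,17,9$ give
$$\pm(0+\sqrt2+\sqrt2)=\pm2\sqrt2.$$
Now $\sigma_q(\tilde g)=\pm\tilde g$, with the plus sign exactly when $g\in G$. So $g\in G$ if and only if $\sqrt2\in\mathbb F_q$, that is, $q\equiv\pm1\bmod8$.

Finally suppose that $q=p^2$ is minimal. If $r\ne37$ and $p\equiv\pm2\bmod5$, then $\sigma_p$ changes $s_5$ and swaps the two $G_{\rm ad}$-classes. Otherwise $\sigma_p\circ\rho$ is conjugate to $\rho\circ\alpha$, for an outer automorphism $\alpha$ of order $2$. By Lang–Steinberg we may choose $\rho$ so that these are equal. Then $\rho(H)$ lies in $G$ and is normalized by $\sigma_p$. Since $\mathrm{Out}(G)$ is abelian, part 3 of Theorem 1.2 follows. ∎

## 5 Cases not determined

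For $\mathrm{PSL}_2(11)$ we have not found the number of classes or the least field of definition, and we have not treated $p=2,5$.

We have not reproved the rows of [C, Table 1.1] for $M_{12}$, $M_{22}$, $HS$, $Ru$, $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_3(8)$, $\mathrm{PSL}_2(13)$ and $\mathrm{PSL}_2(27)$. For the last two groups, Corollary 3.2 does show that every Lie primitive embedding in cross characteristic comes from characteristic $0$.

We have also not revisited the table of subgroups arising from positive-dimensional subgroups, or the elimination of the other candidates in [C]. In particular, we do not claim that the changes made here are the only ones that theorem needs.

## 6 Proof of maximality

We use the following published reduction ([Bo], [LS90], [LS99], [Li], [C1], [C2], [C3]), whose outcome is collected in [C, Table 5.1].

**(E)** Let $M$ be maximal in $\bar G$ and not contain $G$. Suppose that $M\cap G$ is Lie primitive and that $M$ is not the normalizer of a subfield subgroup. Then $M$ is almost simple. If the order of its socle is divisible by $11$, $19$, $29$ or $37$, then the socle is one of:

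- $\mathrm{PSL}_2(r)$ for $r=11,19,29,37$;
- $\mathrm{PSU}_3(8)$;
- $M_{12}$, $M_{22}$, $HS$ or $Ru$, with $p=5$.

*Proof of Theorem 1.1.* Apply (E) to the subgroup $M$ in the proof of Corollary 4.2. Its socle has order divisible by $11$ and $p\ne5$, so the socle is $\mathrm{PSL}_2(11)$. The rest is Proposition 4.1 and Corollary 4.2. ∎

*Proof of Theorem 1.2.* By Proposition 4.3, only part 1 remains.

Let $M$ be maximal with socle $H$. Then $M=N_{\bar G}(H)$, and $\bar G=GM$ stabilizes the $G$-class of $H$. If $H$ were not Lie primitive, it would fix a non-zero vector of $V$ by Lemma 2.1. By [C2, Propositions 4.5 and 4.6], $M$ would then be the normalizer of the fixed points of a positive-dimensional subgroup. No such maximal subgroup has socle $H$.

So $H$ is Lie primitive. Let $q_0$ be the order of the residue field of $K$, and conjugate so that $H\le E_7(q_0)$. The centralizer of $H$ in $\mathrm{Aut}(G)$ is $\langle\sigma_{q_0}\rangle$, so $M$ normalizes $E_7(q_0)$. Maximality forces $q=q_0$.

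If $(r,p)=(29,5)$, there is just one $G_{\rm ad}$-class. It splits in $G$, so $\bar G=G$. But $\mathrm{PSL}_2(29)<Ru<E_7(5)$ by [KMR], so this case is excluded.

Conversely, let $H$, $q$ and $\bar G$ be as in part 1. The Frattini argument gives $\bar G=GN_{\bar G}(H)$, so a maximal subgroup $M$ containing $N_{\bar G}(H)$ does not contain $G$. As $H$ is Lie primitive and $q$ is minimal, (E) applies. The orders of $\mathrm{PSL}_2(37)$ and $\mathrm{PSU}_3(8)$ are prime to $5$, so neither contains $\mathrm{PSL}_2(19)$. Comparing orders in the remaining cases shows that $M$ has socle $H$. Hence $M=N_{\bar G}(H)$. ∎

## References

[BHKT] G. Böckle, M. Harris, C. Khare and J. Thorne, *$\hat G$-local systems on smooth projective curves are potentially automorphic*, Acta Math. 223 (2019).

[Bon] C. Bonnafé, *Representations of $\mathrm{SL}_2(\mathbb F_q)$*, Springer, 2011.

[BS] A. Borel and J.-P. Serre, *Sur certains sous-groupes des groupes de Lie compacts*, Comment. Math. Helv. 27 (1953).

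[Bo] A. Borovik, *Structure of finite subgroups of simple algebraic groups*, Algebra i Logika 28 (1989).

[Br] K. Brown, *Cohomology of groups*, Springer, 1982.

[BT] T. Burness and D. Testerman, *$A_1$-type subgroups containing regular unipotent elements*, Forum Math. Sigma 7 (2019).

[C] D. Craven, *On the maximal subgroups of $E_7(q)$ and related almost simple groups*, arXiv:2201.07081.

[C1] D. Craven, *Alternating subgroups of exceptional groups of Lie type*, Proc. Lond. Math. Soc. 115 (2017).

[C2] D. Craven, *Maximal $\mathrm{PSL}_2$ subgroups of exceptional groups of Lie type*, Mem. Amer. Math. Soc. 276 (2022), no. 1355.

[C3] D. Craven, *On medium-rank Lie primitive and maximal subgroups of exceptional groups of Lie type*, Mem. Amer. Math. Soc. 288 (2023), no. 1434.

[C4] D. Craven, *The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups*, Invent. Math. 234 (2023).

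[KW] C. Khare and J.-P. Wintenberger, *On Serre's conjecture for 2-dimensional mod $p$ representations of $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$*, Ann. of Math. 169 (2009).

[KMR] P. Kleidman, U. Meierfrankenfeld and A. Ryba, *$Ru<E_7(5)$*, Comm. Algebra 28 (2000).

[KR] P. Kleidman and A. Ryba, *Kostant's conjecture holds for $E_7$: $L_2(37)<E_7(\mathbb C)$*, J. Algebra 161 (1993).

[LS90] M. Liebeck and G. Seitz, *Maximal subgroups of exceptional groups of Lie type, finite and algebraic*, Geom. Dedicata 35 (1990).

[LS99] M. Liebeck and G. Seitz, *On finite subgroups of exceptional algebraic groups*, J. reine angew. Math. 515 (1999).

[LS04] M. Liebeck and G. Seitz, *The maximal subgroups of positive dimension in exceptional algebraic groups*, Mem. Amer. Math. Soc. 169 (2004), no. 802.

[Li] A. Litterick, *On non-generic finite subgroups of exceptional algebraic groups*, Mem. Amer. Math. Soc. 253 (2018), no. 1207.

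[Ma] B. Martin, *Reductive subgroups of reductive groups in nonzero characteristic*, J. Algebra 262 (2003).

[Maz] B. Mazur, *Deforming Galois representations*, in Galois groups over $\mathbb Q$, Springer, 1989.

[Mc] G. McNinch, *Optimal $\mathrm{SL}(2)$-homomorphisms*, Comment. Math. Helv. 80 (2005).

[Pa] A. Pachera, PhD thesis, University of Birmingham, 2021.

[Ri] R. Richardson, *Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups*, Duke Math. J. 57 (1988).

[Sei] G. Seitz, *Unipotent elements, tilting modules, and saturation*, Invent. Math. 141 (2000).

[Ser] J.-P. Serre, *Exemples de plongements des groupes $\mathrm{PSL}_2(\mathbf F_p)$ dans des groupes de Lie simples*, Invent. Math. 124 (1996).

[Sp] T. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[ST] D. Stewart and A. Thomas, *The Jacobson–Morozov theorem and complete reducibility of Lie subalgebras*, Proc. Lond. Math. Soc. 116 (2018).

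[Ti] J. Tilouine, *Deformations of Galois representations and Hecke algebras*, Narosa, 1996.
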